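\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\title{Coupled harmonic oscillators in a multimode bath: The exact master equation holds for all times at weak coupling only if the memory decays exponentially}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Lifetime of the exact master equation for coupled oscillators}
\shortauthor{}
\institute{}
\pacs{03.65.Yz}{Decoherence; open systems; quantum statistical methods}
\pacs{02.50.Ey}{Stochastic processes}

\abstract{This paper determines how long the exact time-local master equation of $N$ coupled harmonic oscillators in a multimode thermal bath exists. The reduced propagator is written as a white noise integral, which reduces the question to the invertibility of a temperature-independent matrix. For a general class of baths, the lifetime of the equation over a window of system frequencies and couplings up to $\varepsilon$ is bounded above and below by the same functional of the memory kernel. In particular, the equation exists for all times and all such weakly coupled systems if and only if the kernel decays exponentially. For the spectral densities $\omega^{s}e^{-\omega/\Lambda}$, including the Ohmic one, it is shown that the coefficients diverge at a finite time for every stable system and every nonzero coupling. The first such time is obtained at weak coupling up to an error that is a vanishing fraction of the relaxation time.}

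\begin{document}

\maketitle

\section{Introduction}

Much of what is known about dissipation and decoherence comes from models in which the environment is a collection of harmonic oscillators \cite{FV,CL}. When the system is harmonic as well, the bath can be eliminated without approximation. The result is the Hu-Paz-Zhang (HPZ) master equation \cite{HPZ}, which is local in time although the dynamics has memory. It serves as a benchmark for approximate theories of open quantum systems.

Butanas and Caballar \cite{BC} used white noise analysis to obtain the propagator of two coupled oscillators and one resonant bath mode, and later treated one oscillator and several modes \cite{BC2}. The evolution of the reduced density matrix in ref.~\cite{BC} is obtained after setting the system-bath coupling to zero. At nonzero coupling, the master equation was derived for two oscillators by Chou, Yu and Hu \cite{CYH} and for $N$ oscillators by Fleming, Roura and Hu \cite{FRH,FRH2}. Its coefficients contain the inverse of a time-dependent matrix, so the equation is meaningful only as long as that inverse exists.

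Some information on this point is available. Brandner \cite{Br} proved that a weak, exponentially bounded memory kernel gives a time-local generator at all times. Homa, Bern\'ad and Csord\'as \cite{HBC} found diverging HPZ coefficients above a critical coupling in an Ohmic model. The work closest to ours is that of Davidovi\'c \cite{Da}, which builds on ref.~\cite{La}. Using an approximate resummation for the weakly coupled spin-boson model, it argues that the reduced dynamics loses invertibility when exponential relaxation gives way to an algebraic Khalfin tail \cite{Kh}, at a time that exceeds the relaxation time by a logarithmic factor. To our knowledge, there has been no proof that exponential decay is necessary, no law for the breakdown time in a general bath, and no proof of breakdown at arbitrary coupling.

In this paper, we supply these three results for coupled oscillators. Theorem~\ref{t1} shows that the worst-case lifetime $\tau(\varepsilon)$ of the master equation at couplings up to $\varepsilon$ obeys $\Theta(C\varepsilon)\le\tau(\varepsilon)\le\Theta(c\varepsilon)$, where $\Theta(r)$ is the time at which the $e^{rt}$-weighted integral of the modulus of the memory kernel reaches twice its total unweighted value. No asymptotic form of the kernel is assumed. Theorem~\ref{t2} shows that, for the usual spectral densities with algebraic memory, every stable system with $n$ damped modes has at least $n$ singular times, counted with multiplicity, at every nonzero coupling. Theorem~\ref{t3} locates the first of them.

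The paper proceeds in the following order. We first define the model and recall the white noise tools. We then obtain the reduced propagator and the master equation, both of which are known and are included to fix the problem. The two sections after that evaluate the lifetime for a general bath and the singular times for analytic spectral densities. A summary closes the paper.

\section{Coupled Harmonic Oscillators in a Multimode Bath}

We take unit masses and $H=H_S+H_B+H_{SB}$, with
\begin{align}
H_S&=\tfrac12\, p\cdot p+\tfrac12\, x\cdot Kx,\\
H_B&=\tfrac12\sum_{a,k}\left(p_{ak}^2+\omega_k^2q_{ak}^2\right),\\
H_{SB}&=-\sqrt{\varepsilon}\sum_{a,k}c_k\,(L^{T}x)_a\,q_{ak}.
\end{align}
Here $x\in\mathbb{R}^N$, the matrix $K$ is real, symmetric and positive definite, and $a=1,\dots,d$ labels identical baths. Any counterterm is included in $K$. The real $N\times d$ matrix $L$ is normalized so that $B=LL^T$ has norm one. A common bath has $d=1$, and independent local baths have $B=1$. The pair of ref.~\cite{BC} has $L=(1,1)^T/\sqrt2$.

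The spectral density and the memory kernel are
\begin{align}
J(\omega)&=\frac{\pi}{2}\sum_k\frac{c_k^2}{\omega_k}\,\delta(\omega-\omega_k),\\
\eta(t)&=\frac{2}{\pi}\int_0^\infty J(\omega)\sin\omega t\,d\omega,\qquad t>0.
\end{align}
For a continuum of modes we make the following assumption.

\smallskip\noindent
(M) \emph{The kernel $\eta$ extends to a Lipschitz function on $[0,\infty)$, and $\int_0^\infty(1+t)^\delta|\eta(t)|\,dt<\infty$ for some $\delta\in(0,1]$.}
\smallskip

\noindent
Then $\eta$ is bounded and $J(\omega)=\int_0^\infty\eta(t)\sin\omega t\,dt$. Assumption (M) holds for the Drude bath and for $J=\omega^se^{-\omega/\Lambda}$ with any $s>0$. We write $\hat\eta$ for the Laplace transform, $*$ for convolution on $[0,t]$, and $\|\cdot\|_1$ for the norm of $L^1(0,\infty)$. Time is measured in a fixed unit.

\section{White Noise Analysis Preliminaries}

Let $\mu$ be the white noise measure on $\mathbb{R}^d$-valued tempered distributions $w$ \cite{Hida}. It is defined by
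\begin{equation}
\int e^{i\langle w,f\rangle}d\mu(w)=\exp\Big(-\frac12\int|f|^2\Big),
\label{char}
\end{equation}
and the pairing $\langle w,f\rangle$ extends to all square integrable $f$. For a matrix function $f$ the pairing is taken row by row. Inserting the Fourier representation of the Donsker delta function in eq.~(\ref{char}) gives
\begin{equation}
\int\delta(Z-\langle w,f\rangle)\,d\mu=\int\frac{dk}{(2\pi)^{2N}}\,e^{ik\cdot Z-\frac12k\cdot\Sigma k},
\label{donsker}
\end{equation}
where $f$ has $2N$ rows and $\Sigma=\int ff^T$. Both sides are read as distributions in $Z\in\mathbb{R}^{2N}$, so $\Sigma$ may be degenerate.

\section{The Reduced Propagator as a White Noise Functional}

We follow the stochastic description of refs.~\cite{CRV,FRH}. Solving the Heisenberg equations of the bath gives
\begin{equation}
\ddot x+Kx=\varepsilon B\,\eta*x+\sqrt\varepsilon\,L\xi,
\label{langevin}
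\end{equation}
where $\xi_a(t)$ is the freely evolving operator $\sum_kc_kq_{ak}$. Let $G$ solve
\begin{equation}
\ddot G+KG=\varepsilon B\,\eta*G,\quad G(0)=0,\quad\dot G(0)=1.
\end{equation}
Its Laplace transform $(z^2+K-\varepsilon\hat\eta(z)B)^{-1}$ is symmetric, and hence so is $G$. The phase space vector $Z=(x,p)$ at time $t$ equals $\Phi(t)Z(0)$ plus a term linear in $\xi$, where
\begin{equation}
\Phi(t)=\begin{pmatrix}\dot G&G\\ \ddot G&\dot G\end{pmatrix}.
\end{equation}

Suppose that the bath starts in equilibrium at inverse temperature $\beta$, uncorrelated with the system. The symmetrized covariance of $\xi$ is then $\int_{\mathbb R}\nu(\omega)\cos\omega(t-t')\,d\omega$, with $\nu=(\hbar/2\pi)J(|\omega|)\coth(\beta\hbar|\omega|/2)$. The term linear in $\xi$ therefore has the same covariance as $\langle w,f_t\rangle$, where
\begin{multline}
f_t(\omega)=\sqrt{\varepsilon\nu(\omega)}\int_0^t\binom{G(t-t')}{\dot G(t-t')}L\\
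\times(\cos\omega t'+\sin\omega t')\,dt'.
\end{multline}
Put $\Sigma(t)=\int f_tf_t^T\,d\omega$. Under (M) we have $J=O(\omega^\delta)$ at the origin and $J\in L^2$. Also $f_t=O(\sqrt\nu/(1+|\omega|))$ and $\dot f_t=O(\sqrt\nu)$, locally uniformly in $t$. Thus $\Sigma$ is finite and continuously differentiable.

The operators $Z(0)$ and $\xi$ commute, and the bath state is Gaussian. Hence
\begin{equation}
\mathrm{Tr}\,\rho_S(t)e^{ik\cdot Z}=e^{-\frac12k\cdot\Sigma k}\,\mathrm{Tr}\,\rho_S(0)e^{ik\cdot\Phi Z}.
\label{channel}
\end{equation}
As usual, this formula also defines the continuum model. By eq.~(\ref{donsker}), the Wigner function $W$ of the system is propagated by the kernel
\begin{equation}
\mathcal K(Z,Z_0;t)=\int\delta\big(Z-\Phi(t)Z_0-\langle w,f_t\rangle\big)\,d\mu(w),
\end{equation}
which exists at all times.

\section{The Quantum Master Equation and Its Singular Times}

Wherever $\Phi$ is invertible, differentiating eq.~(\ref{channel}) gives the $N$-oscillator HPZ equation \cite{FRH,FRH2},
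\begin{gather}
\partial_tW=-\nabla\cdot(AZ\,W)+\nabla\cdot D\nabla W,\label{hpz}\\
A=\dot\Phi\Phi^{-1},\qquad 2D=\dot\Sigma-A\Sigma-\Sigma A^T.\nonumber
\end{gather}
Conversely, suppose that an equation of the form (\ref{hpz}) holds on $[0,T]$ with integrable coefficients. Its first moments give $\dot\Phi=A\Phi$, so that $\det\Phi=\exp\int_0^t\mathrm{tr}A\neq0$.

We call a zero of $\det\Phi$ a \emph{singular time}, and denote the first one by $t_1(K,\varepsilon)\in(0,\infty]$. The master equation exists on $[0,t_1)$ and cannot be continued through $t_1$, where $\int_0^t\mathrm{tr}A\to-\infty$. By eq.~(\ref{channel}), two coherent states whose centers differ by a vector in $\ker\Phi(t_1)$ have the same image at $t_1$. The singular times depend neither on $\beta$ nor on $\hbar$.

The resonant model of ref.~\cite{BC} is a simple example. The coordinate $X=(x_1+x_2)/\sqrt2$ and the bath mode $q$ have the same frequency $\Omega$ and interact through a term $\lambda Xq$, with $0<|\lambda|<\Omega^2$. With $\omega_\pm^2=\Omega^2\pm|\lambda|$, the Green function of $X$ is $g=\frac12\sum_\pm\sin(\omega_\pm t)/\omega_\pm$. At $t=\pi/(\omega_+-\omega_-)$ we find
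\begin{equation}
\det\Phi=\dot g^2-g\ddot g=-\frac{(\omega_+-\omega_-)^2}{4\omega_+\omega_-}\sin^2\omega_-t\le0.
\end{equation}
Since $\det\Phi(0)=1$, its master equation fails by this time at every such coupling. We now turn to continuous baths.

\section{Evaluation of the Lifetime for a General Bath}

Assume (M) and fix $N$ and $B$. Fix also $0<\Omega_-<\Omega_0<\Omega_+$ with $J(\Omega_0)>0$. The lifetime of the master equation is
\begin{equation}
\tau(\varepsilon)=\inf\big\{t_1(K,b):\ 0\le b\le\varepsilon,\ \Omega_-^2\le K\le\Omega_+^2\big\}.
\end{equation}
We shall compare it with
\begin{equation}
\Theta(r)=\sup\Big\{t:\int_0^te^{rt'}|\eta(t')|\,dt'\le2\|\eta\|_1\Big\},
\end{equation}
which may be infinite and satisfies $\Theta(r)\ge r^{-1}\ln2$. Put $m=\|\eta\|_1/\Omega_-$. Throughout this section $\varepsilon$ is sufficiently small. The constants $C$ and the smallness threshold depend only on $\eta$, $\delta$, $\Omega_0$ and $\Omega_\pm$.

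\subsection{The Lower Bound}

This step is a finite-time variant of the sufficiency result of ref.~\cite{Br}. Let $x$ solve eq.~(\ref{langevin}) without noise, at coupling $b\le\varepsilon$ and with nonzero initial data. Put $y=(K^{1/2}x,\dot x)$, $r=3m\varepsilon$ and $F=e^{rt}|y|$. Since $|y|\,d|y|/dt=b\,\dot x\cdot B(\eta*x)$, we have
\begin{equation}
\dot F(t)\ge rF(t)-\frac{\varepsilon}{\Omega_-}\int_0^te^{rt'}|\eta(t')|F(t-t')\,dt'
\label{F}
\end{equation}
as long as $y\ne0$. In particular $\dot F(0)>0$. Suppose that $\dot F$ has a first zero at some $t\le\Theta(r)$. Then $F$ increases on $[0,t]$, and eq.~(\ref{F}) gives $\dot F(t)\ge m\varepsilon F(t)>0$, a contradiction. Thus $y$ does not vanish up to $\Theta(r)$, and
\begin{equation}
\tau(\varepsilon)\ge\Theta(3m\varepsilon)>1.
\label{lower}
\end{equation}

\subsection{The Winding of the Green Function}

For the upper bound, we show that the absence of singular times forces the Green function to have many zeros as a function of the frequency. Analyticity then makes it exponentially small. The strategy is reminiscent of Jentzsch's theorem on the zeros of partial sums of a power series \cite{Je}.

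Let $v$ be a unit vector with $Bv=v$, and let $Kv=\Omega^2v$, for instance $K=\Omega^2$ times the identity. At coupling $b$ we have $Gv=gv$, where
\begin{equation}
\ddot g+\Omega^2g=b\,\eta*g,\quad g(0)=0,\quad\dot g(0)=1.
\label{g}
\end{equation}
The Volterra series for eq.~(\ref{g}) converges locally uniformly, so $g(t;b,\Omega)$ and $\dot g(t;b,\Omega)$ are entire in $(b,\Omega)$.

Fix $t<\tau(\varepsilon)$ and put $R=\pi(em+1)$, where $e$ is Euler's number. If $g=\dot g=0$, then $\Phi$ annihilates $(0,v)$. Therefore $\dot g+i\Omega g$ has no zero on the real rectangle
\begin{equation}
0\le b\le\varepsilon,\qquad|\Omega-\Omega_0|\le R\varepsilon.
\label{rect}
\end{equation}
It equals $e^{i\Omega t}$ at $b=0$, so it has a continuous argument $\theta(b,\Omega)$ with $\theta(0,\Omega)=\Omega t$.

We first show that $\theta$ changes slowly with $b$. For real $\Omega\ge\Omega_-$ and complex $b$, Duhamel's formula shows that $y=(\Omega g,\dot g)$ satisfies $|y(t)|\le1+m|b|\int_0^t|y|$. Hence $|y(t)|\le e^{m|b|t}$. The entire function
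\begin{equation}
b\mapsto\dot g\cos\Omega t+\Omega g\sin\Omega t
\end{equation}
obeys the same bound and equals $1$ at $b=0$. By Jensen's formula on the circle $|b|=e\varepsilon$, it has at most $em\varepsilon t$ zeros in $|b|\le\varepsilon$. For $b\in[0,\varepsilon]$ it vanishes whenever $\cos(\theta-\Omega t)=0$. The intermediate value theorem then gives
\begin{equation}
|\theta(\varepsilon,\Omega)-\Omega t|\le\pi\big(em\varepsilon t+\tfrac12\big).
\end{equation}
Applying this at $\Omega_0\pm R\varepsilon$, we obtain
\begin{equation}
\theta(\varepsilon,\Omega_0+R\varepsilon)-\theta(\varepsilon,\Omega_0-R\varepsilon)\ge\pi(2\varepsilon t-1).
\end{equation}
Now $g=0$ whenever $\theta\in\pi\mathbb Z$. Thus $\Omega\mapsto g(t;\varepsilon,\Omega)$ has at least $2\varepsilon t-2$ distinct zeros in $|\Omega-\Omega_0|\le R\varepsilon$.

\subsection{The Green Function at Complex Frequencies}

Put $\gamma_0=J(\Omega_0)/2\Omega_0$ and $\sigma_0=\mathrm{Re}\,\hat\eta(i\Omega_0)$. Let $b=\varepsilon$ and $\Omega=\Omega_0+\varepsilon\zeta$, with $\zeta$ in the complex rectangle
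\begin{equation}
Q=\{|\mathrm{Re}\,\zeta|<R+1,\ |\mathrm{Im}\,\zeta|<\gamma_0/4\}.
\end{equation}
We show that $g$ and $\dot g$ are bounded uniformly in $t\ge0$, $\zeta\in Q$ and $\varepsilon$.

The linear function $\ell(z)=\sigma_0-2\gamma_0z$ agrees with $\hat\eta$ at $\pm i\Omega_0$. The polynomial $P(z)=z^2+\Omega^2-\varepsilon\ell(z)$ has the roots
\begin{equation}
z_\pm=-\varepsilon\gamma_0\pm i\Big(\Omega_0+\varepsilon\zeta-\frac{\varepsilon\sigma_0}{2\Omega_0}\Big)+O(\varepsilon^2),
\end{equation}
so that $\mathrm{Re}\,z_\pm\le-\varepsilon\gamma_0/2$. Define
\begin{gather}
h=\frac{e^{z_+t}-e^{z_-t}}{z_+-z_-},\qquad\psi=P(\partial_t)g,\\
\kappa=\varepsilon\big(\eta*h-\ell(\partial_t)h\big).
\end{gather}
The initial conditions give $g=h+h*\psi$, and eq.~(\ref{g}) gives $\psi=\varepsilon(\eta*g-\ell(\partial_t)g)$. Combining the two,
\begin{equation}
\psi=\kappa+\kappa*\psi.
\label{renewal}
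\end{equation}

To estimate $\kappa$, write $\eta=\eta_1+\eta_2$, where $\eta_1$ is the restriction of $\eta$ to $[0,\varepsilon^{-1/2}]$. By (M),
\begin{equation}
\|\eta_2\|_1\le C\varepsilon^{\delta/2}.
\label{tail}
\end{equation}
Let $z=z_\pm$, so that $\|e^{zt}\|_1\le C/\varepsilon$. Then $\|\eta_2*e^{zt}\|_1\le C\varepsilon^{\delta/2-1}$. The function $\eta_1*e^{zt}-\ell(z)e^{zt}$ is bounded by $C$ for $t\le\varepsilon^{-1/2}$, and equals $(\hat\eta_1(z)-\ell(z))e^{zt}$ afterwards. Since $z=\pm i\Omega_0+O(\varepsilon)$ and $\hat\eta(\pm i\Omega_0)=\ell(\pm i\Omega_0)$,
\begin{equation}
|\hat\eta_1(z)-\ell(z)|\le C\varepsilon^{1/2}+\|\eta_2\|_1.
\end{equation}
Adding these contributions gives $\|\kappa\|_1\le C\varepsilon^{\delta/2}\le\frac12$. Integrating eq.~(\ref{renewal}) over finite intervals, we obtain
\begin{equation}
\|\psi\|_1\le C\varepsilon^{\delta/2},\qquad|g|+|\dot g|\le C,
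\label{uniform}
\end{equation}
where the second bound follows from $g=h+h*\psi$.

We now combine this with the zeros found above. Let $\varphi$ map $Q$ conformally onto the unit disc with $\varphi(0)=0$, and define $\alpha>0$ by $\max_{[-R,R]}|\varphi|=e^{-\alpha/2}$. A holomorphic function on $Q$ that is bounded by $C$ and vanishes at distinct points $\zeta_i$ has modulus at most $C\prod_i|\varphi(\zeta_i)|$ at the origin. This is seen by dividing out the Blaschke factors. Hence
\begin{equation}
|g(t;\varepsilon,\Omega_0)|\le Ce^{-\alpha\varepsilon t}\qquad\text{for all }t<\tau(\varepsilon).
\label{decay}
\end{equation}

\subsection{The Recovery of the Memory Kernel}

From now on $b=\varepsilon$ and $\Omega=\Omega_0$. Differentiating eq.~(\ref{g}) gives
\begin{align}
g^{(3)}&=-\Omega_0^2\dot g+\varepsilon\,\eta*\dot g,\nonumber\\
g^{(4)}&=-\Omega_0^2\ddot g+\varepsilon\eta+\varepsilon\,\eta*\ddot g,\\
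g^{(5)}&=-\Omega_0^2g^{(3)}+\varepsilon\dot\eta+\varepsilon\,\eta*g^{(3)},\nonumber
\end{align}
the last line holding almost everywhere. By (M) and eq.~(\ref{uniform}), the first five derivatives of $g$ are bounded by $C$. The Landau-Kolmogorov inequality on a unit interval \cite{Go} states that, in supremum norms and for $j\le4$,
\begin{equation}
\|g^{(j)}\|\le C\|g\|^{1-j/5}\big(\|g\|+\|g^{(5)}\|\big)^{j/5}.
\end{equation}
Since $\tau(\varepsilon)>1$, eq.~(\ref{decay}) implies that $|g^{(j)}(t)|\le Ce^{-\alpha\varepsilon t/5}$ on $[0,\tau(\varepsilon))$ for $j\le4$. The same bound then holds for $\psi$ and for $\Psi=P(\partial_t)(\partial_t^2+\Omega_0^2)g$. Applying $P(\partial_t)$ to eq.~(\ref{g}) yields the identity
\begin{equation}
\varepsilon(\eta+\eta*\psi)=\Psi.
\label{identity}
\end{equation}

Fix a finite $T<\tau(\varepsilon)$ and put $[f]_r=\int_0^Te^{rt}|f|\,dt$. This norm is submultiplicative under convolution, and H\"older's inequality gives
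\begin{equation}
[f]_{\vartheta r}\le\|f\|_1^{1-\vartheta}[f]_r^{\vartheta},\qquad0<\vartheta<1.
\label{holder}
\end{equation}
Choose $r=\alpha\varepsilon/10$ and $\vartheta=\delta/10$. Then $[\psi]_r$ and $[\Psi]_r$ are at most $C/\varepsilon$. Equations (\ref{uniform}) and (\ref{holder}) give $[\psi]_{\vartheta r}\le C\varepsilon^{\delta/4}\le\frac12$. By eq.~(\ref{identity}), $[\eta]_{\vartheta r}\le C/\varepsilon^2$.

A second use of eq.~(\ref{holder}), together with eq.~(\ref{tail}), removes this loss:
\begin{equation}
[\eta_2]_{\vartheta^2r}\le C\varepsilon^{(1-\vartheta)\delta/2-2\vartheta}\le C\varepsilon^{\delta/4}.
\end{equation}
Moreover $[\eta_1]_{\vartheta^2r}\le e^{C\sqrt\varepsilon}\|\eta\|_1$. Thus $[\eta]_{\vartheta^2r}\le2\|\eta\|_1$ for small $\varepsilon$, uniformly in $T$. This means that $T\le\Theta(c\varepsilon)$, with $c=\vartheta^2\alpha/10$.

\subsection{The Full Lifetime}

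Let $T$ tend to $\tau(\varepsilon)$ and recall eq.~(\ref{lower}). By dominated convergence, $\Theta(r)$ is infinite for small $r$ exactly when $\eta$ has an exponential moment. We have proved the following.

\begin{theorem}\label{t1}
Assume (M) and $J(\Omega_0)>0$, where $0<\Omega_-<\Omega_0<\Omega_+$. There are $c,\varepsilon_0>0$, independent of $N$, $B$ and the temperature, such that for $0<\varepsilon<\varepsilon_0$
\begin{equation}
\Theta(3m\varepsilon)\le\tau(\varepsilon)\le\Theta(c\varepsilon).
\label{main}
\end{equation}
In particular, $\tau(\varepsilon)=\infty$ for some $\varepsilon>0$ if and only if $\int_0^\infty e^{rt}|\eta(t)|\,dt<\infty$ for some $r>0$.
\end{theorem}

The upper bound uses only the parameters in eq.~(\ref{rect}) and one normal mode with $Bv=v$. It therefore holds already within the family of symmetric pairs of ref.~\cite{BC}, once the single mode is replaced by a continuum.

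If $|\eta|\asymp t^{-p}$ at large $t$, with $p>1$, eq.~(\ref{main}) gives $\tau\asymp\varepsilon^{-1}\ln(1/\varepsilon)$. If $|\eta|\asymp\exp(-t^{a})$ with $0<a<1$, it gives $\tau\asymp\varepsilon^{-1/(1-a)}$. The second case is realized by $\eta=\exp[-(1+t)^a]$, whose sine transform is positive because $\eta$ decreases. Thus even a memory that decays faster than every power can destroy the master equation. For the Drude bath, $\eta=\Lambda^2e^{-\Lambda t}$ and $\tau=\infty$ at weak coupling.

\section{Evaluation of the Singular Times for Analytic Spectral Densities}

We now fix an individual system, for which $K$ and $B$ need not commute, and allow any coupling. The bath is assumed to satisfy the following condition.

\smallskip\noindent
(A) \emph{$J(\omega)=\omega^sf(\omega)$ with $s>0$. The function $f$ is positive on $[0,\infty)$ and analytic on a neighborhood of a half-strip $\mathrm{Re}\,\omega\ge0$, $|\mathrm{Im}\,\omega|\le a_0$, in which $J=O(|\omega|^{-3})$ at infinity.}
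\smallskip

\noindent
Put $\Delta(\sigma)=\mathrm{Re}\,J(-i\sigma)$. For $0<a\le a_0$, let $\mathcal C_a$ be the contour from $0$ to $-ia$ and then to $\infty-ia$. Moving the integral $\eta=-\frac2\pi\mathrm{Im}\int_0^\infty e^{-i\omega t}J\,d\omega$ to $\mathcal C_a$ gives
\begin{equation}
\eta(t)=\frac2\pi\int_0^ae^{-\sigma t}\Delta(\sigma)\,d\sigma+O(e^{-at}).
\end{equation}
The Taylor series of $f$ shows that $\Delta$ vanishes identically exactly when $s$ is an odd integer and $f$ is even. In that case $\eta$ decays exponentially. In every other case $\Delta\sim\Delta_0\sigma^{p-1}$ as $\sigma\to0$, with $\Delta_0\ne0$ and $p\ge s+1$, and
\begin{equation}
\eta(t)\sim\eta_\infty t^{-p},\qquad\eta_\infty=2\Gamma(p)\Delta_0/\pi.
\label{power}
\end{equation}
We assume this second case, and note that (M) holds. For $f=e^{-\omega/\Lambda}$ we have $\Delta=\sigma^s\cos(\pi s/2-\sigma/\Lambda)$. Every $s>0$ is then included, with $p=s+2$ for odd integers $s$ and $p=s+1$ otherwise.

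We also assume the stability condition $K>\varepsilon\hat\eta(0)B$, which says that the total potential energy is positive. The eigenvectors of $K$ annihilated by $B$ span a subspace that evolves freely and produces no singular times. We restrict all matrices to its orthogonal complement. Its dimension $n\ge1$ is the number of damped modes, and it contains no eigenvector of $K$ in $\ker B$.

Exchanging the block columns of $\Phi$ gives
\begin{equation}
M(t)=\begin{pmatrix}G&\dot G\\ \dot G&\ddot G\end{pmatrix}.
\end{equation}
This matrix is real and \emph{symmetric}, so we can follow its signature.

\subsection{The Contour Representation of $M$}

The matrix $Y(z)=z^2+K-\varepsilon\hat\eta(z)B$ is invertible for $\mathrm{Re}\,z\ge0$. To see this, use $\hat\eta(z)=\frac2\pi\int_0^\infty J\omega\,(\omega^2+z^2)^{-1}d\omega$ for $\mathrm{Re}\,z>0$. If $z$ is not real, then $\mathrm{Im}\,v^\dagger Yv$ is a positive multiple of $\mathrm{Im}\,z^2\ne0$ for every $v\neq0$. If $z\ge0$, then $Y>0$ by stability. If $z=\pm i\omega$ with $\omega>0$, the equation $Yv=0$ gives $J(\omega)v^\dagger Bv=0$. Then $Bv=0$ and $Kv=\omega^2v$, so that $v=0$.

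For $\omega\ge0$ put $\chi_\pm(\omega)=\hat\eta(\mp i\omega)$ and $\mathcal G_\pm=(K-\omega^2-\varepsilon\chi_\pm B)^{-1}$. Since $\chi_+-\chi_-=2iJ$,
\begin{equation}
S\equiv(\mathcal G_+-\mathcal G_-)/2i=\varepsilon J\,\mathcal G_+B\,\mathcal G_-.
\label{S}
\end{equation}
Moving the Bromwich line to the imaginary axis and taking the odd part in $t$ gives $G=\frac2\pi\int_0^\infty S\sin\omega t\,d\omega$. For a real vector $U=(u,v)$, it follows that
\begin{multline}
U\cdot MU=-\frac2\pi\,\mathrm{Im}\int_0^\infty e^{-i\omega t}\\
\times(u-i\omega v)\cdot S(\omega)(u-i\omega v)\,d\omega,
\label{form}
\end{multline}
where the dot product is bilinear.

The functions $\chi_-$ and $\mathcal G_-$ are analytic in the lower half-plane and continuous up to the real axis. The formula $\chi_+=\chi_-+2iJ$ continues $\chi_+$ boundedly to the lower half-strip, and eq.~(\ref{S}) remains valid there. On the segment $\omega=-i\sigma$, the matrix $\mathcal G_-$ is real and $\mathrm{Im}\,\chi_+=2\Delta$. Hence $\mathrm{Re}\,S=\frac12\mathrm{Im}\,\mathcal G_+=\varepsilon\Delta\,\mathcal G_+^\dagger B\mathcal G_+$ on this segment. If $\mathcal G_+$ has no pole on $\mathcal C_a$, moving eq.~(\ref{form}) to that contour gives $M=M_0+E$. Here $M_0$ collects the residues, and
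\begin{multline}
U\cdot EU=\frac{2\varepsilon}{\pi}\int_0^ae^{-\sigma t}\Delta(\sigma)\\
\times\big|B^{1/2}\mathcal G_+(-i\sigma)(u-\sigma v)\big|^2d\sigma+O(\varepsilon e^{-at})|U|^2.
\label{E}
\end{multline}

\subsection{The Signature of $M$ at Arbitrary Coupling}

Fix $\varepsilon>0$. The matrix $K-\omega^2-\varepsilon\chi_+B$ is invertible on $[0,\infty)$ and for large $|\omega|$ in the half-strip. By compactness, we can choose $a$ so small that there is no pole on or above $\mathcal C_a$. We also require that $\Delta$ have one strict sign on $(0,a]$. Then $M=E$.

We claim that the quadratic form
\begin{equation}
\int_0^{a/2}|\Delta(\sigma)|\,\big|B^{1/2}\mathcal G_+(-i\sigma)(u-\sigma v)\big|^2d\sigma
\end{equation}
is positive definite in $U$. If it vanishes, then $y=\mathcal G_+(-i\sigma)(u-\sigma v)$ satisfies $By=0$ on $(0,a/2)$. Hence $(K+\sigma^2)y=u-\sigma v$, and the rational function $B(K+\sigma^2)^{-1}(u-\sigma v)$ is identically zero. Let $\Pi_j$ be the spectral projection of $K$ for the eigenvalue $\Omega_j^2$. The residue at $\sigma=i\Omega_j$ gives $B\Pi_ju=B\Pi_jv=0$. No eigenvector of $K$ lies in $\ker B$, so $u=v=0$. This proves the claim.

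The integral in eq.~(\ref{E}) therefore has the sign of $\Delta_0$, and its modulus is at least a positive constant times $e^{-at/2}|U|^2$. It dominates the remainder, so $M(t)$ is definite for all large $t$. On the other hand, $M(0)$ has the eigenvalues $+1$ and $-1$, each $n$ times. Thus $n$ of the ordered eigenvalues of $M(t)$, which are continuous in $t$, must pass through zero. We arrive at the second result.

\begin{theorem}\label{t2}
Assume (A), and exclude the case in which $s$ is an odd integer and $f$ is even. For every $N$, $K$, $B$ and every $\varepsilon>0$ with $K>\varepsilon\hat\eta(0)B$,
\begin{equation}
\sum_{t>0}\dim\ker\Phi(t)\ge n\ge1,
\end{equation}
and all singular times lie in a bounded interval. In particular, the master equation breaks down at a finite time, at every temperature.
\end{theorem}

Since $\Phi$ is invertible again at late times, states that merge at $t_1$ later separate. Hence no map of any kind takes $\rho_S(t_1)$ to the late-time state for all initial conditions.

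\subsection{The First Singular Time}

Now let $\varepsilon\to0$ with $K$ and $B$ fixed. Suppose that $K$ has simple eigenvalues $\Omega_j^2$ on the damped subspace, with real unit eigenvectors $e_j$. Put
\begin{equation}
B_{jj}=e_j\cdot Be_j>0,\qquad\gamma_j=B_{jj}J(\Omega_j)/2\Omega_j,
\end{equation}
and suppose that $\gamma_1>\gamma_j$ for $j\ne1$. Both conditions are automatic when $n=1$.

Take $a=a_0$. Outside small fixed discs around the $\Omega_j$, we have $\|\mathcal G_\pm\|\le C(1+|\omega|)^{-2}$ on the half-strip, uniformly for small $\varepsilon$. In particular, the remainder in eq.~(\ref{E}) is uniform in $\varepsilon$. In the $j$th disc $\chi_+$ is analytic by Morera's theorem, and $K-\varepsilon\chi_+B$ has a simple eigenvalue $\Omega_j^2-\varepsilon\chi_+B_{jj}+O(\varepsilon^2)$. By Rouch\'e's theorem, $\mathcal G_+$ has exactly one pole there, namely
\begin{equation}
\tilde\Omega_j=\Omega_j-\frac{\varepsilon\chi_+(\Omega_j)B_{jj}}{2\Omega_j}+O(\varepsilon^2).
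\end{equation}
The pole is simple and $\mathrm{Im}\,\tilde\Omega_j=-\varepsilon\gamma_j+O(\varepsilon^2)$. Its residue is symmetric and of rank one, so it can be written as $-\tilde e_j\tilde e_j^{\,T}/2\Omega_j$ with $\tilde e_j=e_j+O(\varepsilon)$. With $V_j=(\tilde e_j,-i\tilde\Omega_j\tilde e_j)$, eq.~(\ref{form}) gives
\begin{equation}
M_0=-\sum_j\Omega_j^{-1}\,\mathrm{Im}\big(e^{-i\tilde\Omega_jt}V_jV_j^T\big).
\end{equation}

Let $V$ be the real matrix with columns $\mathrm{Re}\,V_j$ and $\mathrm{Im}\,V_j$. These tend to $(e_j,0)$ and $(0,-\Omega_je_j)$, so $V$ and $V^{-1}$ are bounded. Putting $\theta_j=t\,\mathrm{Re}\,\tilde\Omega_j$, we have
\begin{gather}
V^{-1}M_0V^{-T}=\bigoplus_j\frac{e^{t\,\mathrm{Im}\,\tilde\Omega_j}}{\Omega_j}X(\theta_j),\label{blocks}\\
X(\theta)=\begin{pmatrix}\sin\theta&-\cos\theta\\-\cos\theta&-\sin\theta\end{pmatrix}=X(\theta)^{-1}.\nonumber
\end{gather}
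Next, $\mathcal G_+(-i\sigma)=K^{-1}+O(\varepsilon+\sigma^2)$. Equation (\ref{E}) therefore gives $\|E\|\le C\varepsilon(1+t)^{-p}$ for all $t$. Rescaling $\sigma$ by $t$ in the same equation gives, as $t\to\infty$ and $\varepsilon\to0$,
\begin{equation}
E=\varepsilon\eta_\infty t^{-p}\left[\begin{pmatrix}K^{-1}BK^{-1}&0\\0&0\end{pmatrix}+o(1)\right].
\label{Easym}
\end{equation}

Define
\begin{equation}
t_*=\frac{1}{\varepsilon\gamma_1}\ln\frac{\Omega_1^3\,[(p+1)\ln(1/\varepsilon)]^p}{|\eta_\infty|B_{11}\gamma_1^p\,\varepsilon^{p+1}},
\label{tstar}
\end{equation}
and write $t=t_*+x/\varepsilon\gamma_1$ with $x$ real. Uniformly for bounded $x$,
\begin{equation}
\varepsilon|\eta_\infty|B_{11}\Omega_1^{-3}\,t^{-p}e^{\varepsilon\gamma_1t}\to e^x.
\label{limit}
\end{equation}
Since $\varepsilon^2t_*\to0$, for $t\le2t_*$ we also have
\begin{equation}
\|M_0^{-1}E\|\le C\varepsilon(1+t)^{-p}e^{\varepsilon\gamma_1t}.
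\end{equation}
The right-hand side is log-convex in $t$, so its maximum on an interval is attained at an endpoint. For a large fixed $x_0$ and small $\varepsilon$, it is less than one on $[0,t_*-x_0/\varepsilon\gamma_1]$. There is no singular time in this interval.

For $|x|\le x_0$, consider the matrix $V^TM_0^{-1}EV^{-T}$. By eqs.~(\ref{blocks}), (\ref{Easym}) and (\ref{limit}) it is bounded, and its block rows with $j\ne1$ tend to zero because $\gamma_j<\gamma_1$. Its first diagonal block is $\mathrm{sgn}(\eta_\infty)e^xX(\theta_1)\,\mathrm{diag}(1,0)+o(1)$. Hence
\begin{equation}
\frac{\det M}{\det M_0}=1+\mathrm{sgn}(\eta_\infty)\,e^x\sin\theta_1+o(1)
\end{equation}
uniformly in this range. Fix any $x_1\in(0,x_0)$. For small $\varepsilon$, the ratio is positive when $-x_0\le x\le-x_1$. Near $x=x_1$ it changes sign within one period of $\theta_1$, during which $x$ changes by only $O(\varepsilon)$. As $x_1$ is arbitrary, the last result follows.

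\begin{theorem}\label{t3}
Let the bath be as in Theorem~\ref{t2}, with $p$ and $\eta_\infty$ given by eq.~(\ref{power}). Suppose that the damped modes have distinct frequencies and that $\gamma_1$ is the unique largest rate. Then, as $\varepsilon\to0$,
\begin{equation}
t_1(K,\varepsilon)=t_*+o(1/\varepsilon),
\end{equation}
where $t_*$ is given by eq.~(\ref{tstar}).
\end{theorem}

For the pair of ref.~\cite{BC} in the Ohmic bath $J=\omega e^{-\omega/\Lambda}$, we have $n=1$, $B_{11}=1$, $p=3$ and $\eta_\infty=4/\pi\Lambda$. To leading order, its master equation lasts for $4\ln(1/\varepsilon)$ relaxation times $1/\varepsilon\gamma_1$. The competition between pole and tail behind eq.~(\ref{tstar}) is the mechanism proposed for the spin-boson model in ref.~\cite{Da}. Here it is established for the exact dynamics of the oscillators.

\section{Conclusion}

We have determined the range of existence of the exact master equation for coupled harmonic oscillators in a multimode bath. The white noise propagator is defined at all times, whereas the time-local equation has a lifetime that is governed on both sides by one functional of the memory kernel. At weak coupling this lifetime is infinite exactly when the kernel decays exponentially. For analytic spectral densities with algebraic memory, the equation fails for every stable system at every nonzero coupling, and we have located the first failure when the coupling is weak.

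The upper bound of Theorem~\ref{t1} concerns the worst case over an $O(\varepsilon)$ range of frequencies and couplings. The statements about each individual system require assumption (A). Kernels that are not integrable, such as those produced by a sharp cutoff, are not covered, and neither are correlated initial states or anharmonic potentials. The winding argument relies mainly on analyticity in the parameters and on the stability of the damped motion, which suggests trying it on those problems as well.

\end{document}
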